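# Complete and Minimum Rule Sets for Multi-Qudit Clifford Circuits in Every Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give 15 rewrite rules that are complete for $n$-qudit Clifford circuits, for every $n$ and every dimension $d\ge2$. Completeness was previously known in prime dimensions. We then determine how small a complete rule set can be. Over all finite gate sets, the minimum is 7 if $d$ is coprime to 6, 11 if $4\mid d$, and 8 otherwise. For odd $d$, the usual Hadamard, phase and controlled-$Z$ gates attain it.

## 1 Introduction

Clifford circuits underlie the stabilizer formalism, and they are defined for qudits of any dimension $d$. A set of rewrite rules is *complete* if it derives every equality between such circuits. Selinger [19] found a complete set of 15 rules for qubits. Li, Mosca, Ross, van de Wetering and Zhao [15] found 18 rules for qutrits, and asked about minimality and about other dimensions.

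There has been progress on both questions. Bian, Li, Ross, van de Wetering and Zhao [8] treat every odd prime dimension with 16 rules, one of which is a family of $d$ equations. Blake [9] reduces the qutrit rules to 10, with the laws for permuting wires taken for granted. Makary [16] shows that the minimum for qubits, on the standard gates, is 8. As far as we know, no complete rule set for unitary Clifford circuits was available in composite dimension, and the minimum was unknown for every $d>2$.

In this paper, we treat all dimensions. Theorem 3.7 shows that the rules in Figure 1 are complete for every $d\ge 2$.

| Wires | Rules | |
|---|---|---|
| 0 | (C1) $\zeta^{8d}=1$ | |
| 1 | (C2) $H^4=1$ | (C3) $STS=\gamma H$ |
| | (C4) $S^d=Z^e$ | (C5) $S^mT^{2q}=T^{2q}S^m$ |
| | (C6) $S^uT^vS^u=T^vS^uT^v$ | (C7) $SZ=ZS$ |
| | (C8) $(ZH^2)^2=1$ | (C9) $\xi\,(ZSH)^3=\gamma$ |
| 2 | (C10) $(\mathrm{CZ}\,H_1^2)^2=1$ | (C11) $(\mathrm{CZ}\,H_2^2)^2=1$ |
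| | (C12) $S_2(\mathrm{CZ}\,S_1H_1)^3=\gamma$ | (C13) $S_1(\mathrm{CZ}\,S_2H_2)^3=\gamma$ |
| | (C14) $\mathrm{CZ}\,X_1=X_1Z_2\,\mathrm{CZ}$ | |
| 3 | (C15) $\mathrm{CZ}_{23}\mathrm{CX}_{12}=\mathrm{CX}_{12}\mathrm{CZ}_{23}\mathrm{CZ}_{13}$ | |

**Figure 1.** Rules for the gates $\zeta=e^{2\pi i/(8d)},H,S,Z,\mathrm{CZ}$ of Definition 2.1. The scalars $\xi,\gamma$ are powers of $\zeta$. The derived generators are $T=HSH^3$, $X=H^3ZH$, $\mathrm{CX}=H_2^3\,\mathrm{CZ}\,H_2$, $\mathrm{SWAP}=(\mathrm{CZ}\,H_1H_2)^3$ and $\mathrm{CZ}_{13}=\mathrm{SWAP}_{12}\mathrm{CZ}_{23}\mathrm{SWAP}_{12}$. We write $d=qm$ with $q$ a power of 2 and $m$ odd. The exponent $e$ is $d/2$ for even $d$ and $0$ for odd $d$. The fixed positive integers $u,v$ satisfy $u\equiv2\pmod m$, $u\equiv3\pmod{2q}$ and $uv\equiv1\pmod{2d}$.

Theorem 5.3 gives the exact size of a smallest complete rule set, as listed in Table 1. The lower bounds hold for every finite gate set. The upper bounds use no formal inverses and assume no laws for SWAP. On the same gates as before, the 18 qutrit rules of [15] can be replaced by 8, and the rules of [8] for primes $d\ge5$ by 7.

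| Dimension | 0 wires | 1 wire | 2 wires | 3 wires | Total |
|---|---|---|---|---|---|
| $\gcd(d,6)=1$ | 1 | 3 | 2 | 1 | **7** |
| $\gcd(d,6)>1$, $4\nmid d$ | 1 | 3 | 3 | 1 | **8** |
| $4\mid d$ | 1 | 5 | 4 | 1 | **11** |

**Table 1.** The minimum number of rules.

The completeness proofs in [8, 15, 19] push gates through a normal form built by Gaussian elimination over a field. Like [8], we separate the Pauli operators from the symplectic group. We then use classical presentations over $\mathbb Z$ in place of a normal form, so that all dependence on $d$, apart from phases, lies in the rules on at most one wire.

To reduce the number of rules, we use the fact that an equation $w^k=g$ also forces $g$ to commute with $w$, and we remove central errors with the Schur multiplier. These devices come from the theory of efficient group presentations, notably Campbell and Robertson [10]. For the lower bounds, we follow Makary [16] in treating each number of wires separately and in looking for invariants that do not depend on the surrounding circuit.

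Section 2 fixes conventions and states the results we quote. Section 3 proves completeness. Section 4 reduces the rules, and Section 5 shows that no further reduction is possible. Section 6 concludes.

## 2 Preliminaries

Products are written in matrix order, and subscripts denote wires. We put $[a,b]=aba^{-1}b^{-1}$ and write $\langle\!\langle\cdot\rangle\!\rangle$ for normal closure. Two elements *braid* if $aba=bab$.

### 2.1 Clifford Groups and Circuits

Let $\omega=e^{2\pi i/d}$ and $\xi=-e^{\pi i/d}$. Then $\xi^2=\omega$, and $\xi^{x^2}$ depends only on $x\in\mathbb Z_d$. The normalized Gauss sum is $\gamma=d^{-1/2}\sum_x\xi^{x^2}=e^{\pi i(1-d)/4}$.

**Definition 2.1.** For $x,y\in\mathbb Z_d$, let
$$X|x\rangle=|x+1\rangle,\qquad Z|x\rangle=\omega^x|x\rangle,\qquad S|x\rangle=\xi^{x^2}|x\rangle,$$
$$H|x\rangle=d^{-1/2}\textstyle\sum_y\omega^{xy}|y\rangle,\qquad \mathrm{CZ}|x,y\rangle=\omega^{xy}|x,y\rangle .$$
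An $n$-qudit unitary is *Clifford* if it normalizes the group generated by the $X_i$, the $Z_i$ and all phases. We write $G_n$ for the group of Clifford unitaries modulo phases.

Authors differ in the phases they keep. The next definition covers the choices in [8, 15, 19].

**Definition 2.2.** A *Clifford groupoid* is a family of finite groups $\mathcal C_n$ of $n$-qudit Clifford unitaries, closed under tensor product, such that $\mathcal C_0=\langle\zeta\rangle$ is nontrivial and $\mathcal C_n\to G_n$ is onto with kernel $\mathcal C_0$. A *gate set* is a finite set that generates the family under composition and tensor product.

Gates act on adjacent wires. As in [15, 16, 19], scalars are central and gates on disjoint wires commute, and these laws are not counted. A *rule* is a single true equation between two circuits on a fixed number of wires.

**Lemma 2.3.** *Given a rule set, let $Q_n$ be the group presented by the gates and rules placed on $n$ wires, together with the uncounted laws, after all scalars are set to 1.*

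1. *If the rule set is complete, then $Q_n=G_n$ for all $n$.*
2. *The converse holds if $\zeta$ is the only scalar gate, one rule states its order, and the rules make every gate invertible.*

*Proof.* Complete rules present $\mathcal C_n$ as a monoid, hence as a group. This gives (1). In (2), circuits modulo the rules form a group. Evaluation is injective on its central subgroup $\langle\zeta\rangle$ and on the quotient by that subgroup, so it is injective. ∎

We therefore work modulo phases. An equation in $G_n$ becomes a rule after a power of $\zeta$ is inserted. Once one rule makes a gate invertible, the inverse of that gate is a circuit and may be used in the other rules.

### 2.2 Clifford Conjugation on Pauli Operators

Conjugation gives the standard exact sequence
$$1\to\mathbb Z_d^{2n}\to G_n\to\mathrm{Sp}_{2n}(\mathbb Z_d)\to1,$$
whose kernel consists of the Paulis. Following [1, 4], put $W(a,b)=\xi^{a\cdot b}X^aZ^b$ for $a,b\in\mathbb Z^n$. Each circuit $U$ over $H,S,\mathrm{CZ}$ has an integer symplectic matrix $g$ with
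$$UW(w)U^{-1}=W(gw).\tag{1}$$
The single-qudit matrices are
$$H=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}1&0\\1&1\end{pmatrix},\qquad T=\begin{pmatrix}1&-1\\0&1\end{pmatrix}.$$
Write $x_i,z_i$ for the vectors of $X_i,Z_i$. Then CZ fixes $z_1,z_2$ and sends $x_1\mapsto x_1+z_2$ and $x_2\mapsto x_2+z_1$.

By (1), $U$ is determined up to phase by $g$ modulo $2d$, and by $g$ modulo $d$ when $d$ is odd. The Chinese remainder theorem identifies $G_n$ with the product of the corresponding groups in dimensions $q$ and $m$. For qubits, $G_1\cong\mathrm{Sym}_4\cong\mathbb Z_2^2\rtimes\mathrm{SL}_2(\mathbb Z_2)$. Hence, as in [14],
$$G_1\cong\mathbb Z_d^2\rtimes\mathrm{SL}_2(\mathbb Z_d)\qquad\text{if }4\nmid d.\tag{2}$$

### 2.3 Results from Group Theory

Let $B_3=\langle S,T\mid STS=TST\rangle$ and $H=STS$. Conjugation by $H$ exchanges $S$ and $T$, and $H^2=(ST)^3$ is central. We have $\mathrm{SL}_2(\mathbb Z)=B_3/\langle H^4\rangle$, and in this group $(SH)^3=1$. The abelianizations of $\mathrm{SL}_2(\mathbb Z)$ and $\mathrm{SL}_2(\mathbb Z_d)$ are generated by $S$ and have orders $12$ and $\gcd(12,d)$.

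For a normal subgroup $K$ of $A$, there is an exact sequence
$$H_2(A/K)\to K/[K,A]\to A^{\rm ab}\to(A/K)^{\rm ab}\to0.\tag{3}$$
Its first map is injective when $A$ is free, by Hopf's formula. We also quote four theorems.

- **(F1)** (Beyl [7].) The Schur multiplier $H_2(\mathrm{SL}_2(\mathbb Z_d))$ has order 2 if $4\mid d$, and is trivial otherwise.
- **(F2)** For a prime $p$, the group $\mathrm{SL}_2(\mathbb Z[1/p])$ is the amalgam of two copies $\langle S,T\rangle$ and $\langle S^p,T^{1/p}\rangle$ of $\mathrm{SL}_2(\mathbb Z)$ over their intersection (Ihara; see [21]). For $p=2,3$, that intersection is generated by $-I,S^p,T$. If $p\nmid k$, the kernel of reduction modulo $k$ is $\langle\!\langle S^k\rangle\!\rangle$ (Mennicke [18], Serre [20]).
- **(F3)** For $n\ge2$, the group $\mathrm{Sp}_{2n}(\mathbb Z)$ has a presentation on its root elements $x_\alpha$, where $\alpha\in\{\pm2\varepsilon_i,\pm\varepsilon_i\pm\varepsilon_j\}$. There is one relation in $x_{\pm2\varepsilon_1}$. There is also a commutator relation for each pair of non-opposite roots, involving only non-negative combinations of that pair (Matsumoto [17], Behr [5]; see [11, §2]). Adding the relations $x_\alpha^d=1$ presents $\mathrm{Sp}_{2n}(\mathbb Z_d)$ (Bass, Milnor and Serre [3]).
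- **(F4)** (Gerstenhaber and Rothaus [12].) An equation in one unknown with coefficients in a unitary group $U(k)$ has a solution in $U(k)$ if the exponent sum of the unknown is nonzero.

Let $\Gamma(d)$ be the kernel of $\mathrm{SL}_2(\mathbb Z)\to\mathrm{SL}_2(\mathbb Z_d)$, and let $\beta$ be the relator of (C6). The next lemma adapts presentations from [6, 10, 13]. It is proved in Appendix A.2.

**Lemma 2.4.**

1. *The group $\Gamma(d)/[\Gamma(d),\mathrm{SL}_2(\mathbb Z)]$ is generated by $S^d$.*
2. *$\Gamma(d)$ is normally generated by $S^d$, $[S^m,T^q]$ and $\beta$.*
3. *$\Gamma(d)$ has two normal generators $\rho_1,\rho_2$ such that $\rho_1$ generates the group in (1).*
4. *If $4\nmid d$, the kernel of $B_3\to\mathrm{SL}_2(\mathbb Z_d)$ has a single normal generator $\rho$, of exponent sum $\pm\gcd(12,d)$.*

## 3 A Complete Set of Relations in Every Dimension

**Overview.** The rules of Figure 1 are verified in Appendix A.1. Let $Q_n$ be the group they present, as in Lemma 2.3. We first show that $Q_1=G_1$. We then show that the Paulis are normal in $Q_n$, and that the quotient satisfies the relations of (F3).

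**Technical details.** Let $\mathcal A=\mathbb Z^2\rtimes\mathrm{SL}_2(\mathbb Z)$, with translations $X=(1,0)$ and $Z=(0,1)$. The first lemma will be applied to both $Z$ and CZ.

**Lemma 3.1.** *Suppose that elements $S,H$ of a group satisfy the relations of $\mathrm{SL}_2(\mathbb Z)$, and that $[y,S]=(yH^2)^2=(ySH)^3=1$. Then $Z\mapsto y$ extends to a homomorphism from $\mathcal A$.*

*Proof.* Put $x=H^{-1}yH$. Then $HxH^{-1}=y$ and $HyH^{-1}=x^{-1}$. Since $(SH)^3=1$,
$$1=(ySH)^3=y\cdot Sx^{-1}S^{-1}\cdot x,$$
so $SxS^{-1}=xy$. Conjugating by $H^2$ gives $Sx^{-1}S^{-1}=x^{-1}y^{-1}$. Hence $x$ and $y$ commute, and $S,H$ act on them as on $X,Z$. ∎

In particular, $\mathcal A$ maps onto $Q_1$ and onto $G_1$. Let $N$ be the kernel of $\mathcal A\to G_1$. It meets $\mathbb Z^2$ in $d\mathbb Z^2$, and its image in $\mathrm{SL}_2(\mathbb Z)$ is $\Gamma(d)$.

**Lemma 3.2.** *If $N'\subseteq N$ is normal in $\mathcal A$ and maps onto $\Gamma(d)$, then $N'=N$.*

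*Proof.* Take $w\in N'$ with linear part $S^d$. Then $Z^d=[w,X]\in N'$, so $N'$ contains $d\mathbb Z^2$. ∎

**Proposition 3.3.** $Q_1=G_1$.

*Proof.* Apply Lemma 3.2 to the kernel of $\mathcal A\to Q_1$. By (C4)–(C6), its image contains $S^d$, $[S^m,T^{2q}]$ and $\beta$. Modulo $T^d$, the element $T^q$ is a power of $T^{2q}$. So the image is $\Gamma(d)$, by Lemma 2.4(2). ∎

Now write $t=\mathrm{CZ}$ and $x=\mathrm{CX}$. By (C13), $S_1$ is a power of $tS_2H_2$, so it commutes with $t$. By (C12), so does $S_2$. Thus Lemma 3.1, with $y=t$, gives a surjection
$$\mathcal A\to\langle t,S_1,S_2,H_2\rangle/\langle S_1\rangle.\tag{4}$$
In particular, $S_2xS_2^{-1}\in tx\langle S_1\rangle$. Among the two-qudit rules, this uses only (C10)–(C13), so it also holds with the wires exchanged.

**Lemma 3.4.** *In a group where the single-qudit rules and (C10)–(C13) hold, let $V_0\subseteq V$ be finite subgroups normalized by $S_1,S_2,H_2$. If $V$ is generated by $V_0$, $t^{-1}V_0t$ and $xV_0x^{-1}$, then $t$ normalizes $V$.*

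*Proof.* Conjugate the inclusion $xV_0x^{-1}\subseteq V$ by $H_2$ and by $S_2$. This gives $tV_0t^{-1}\subseteq V$ and $txV_0(tx)^{-1}\subseteq V$. So $t$ conjugates each of the three generating subgroups into $V$. ∎

**Lemma 3.5.** *The $X_i$ and $Z_i$ generate a normal subgroup of $Q_n$ of order $d^{2n}$.*

*Proof.* By Proposition 3.3, it suffices to show that $t$ normalizes $V=\langle X_1,Z_1,X_2,Z_2\rangle$. Let $V_0=\langle X_1,Z_1\rangle$. Comparing (C14) with its conjugate by $S_1$ shows that $t$ commutes with $Z_1$. Hence $tV_0t^{-1}=\langle X_1Z_2,Z_1\rangle$. Conjugating by powers of $H_2$ gives
$$t^{-1}V_0t=\langle X_1Z_2^{-1},Z_1\rangle,\qquad xV_0x^{-1}=\langle X_1X_2,Z_1\rangle.$$
Lemma 3.4 applies. ∎

Let $\bar Q_n$ be the quotient by this subgroup. It is presented by a copy of $\mathrm{SL}_2(\mathbb Z_d)$ on each wire, the CZ gates, and the rules (C10)–(C13) and (C15).

**Proposition 3.6.** *The map $\bar Q_n\to\mathrm{Sp}_{2n}(\mathbb Z_d)$ is an isomorphism.*

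*Proof.* Let $n\ge2$, and call a subgroup *faithful* if the map is injective on it. We shall lift each root subgroup to a faithful subgroup $U_\alpha$, so that these generate $\bar Q_n$ and each relation of (F3) takes place inside a faithful subgroup. The relations then hold, so $\bar Q_n$ is a quotient of the finite group $\mathrm{Sp}_{2n}(\mathbb Z_d)$, and the proposition follows.

For $n\le3$, two non-opposite roots cannot have opposite signs in both of the first two coordinates. So it suffices to find, for each of the four half-spaces $\pm\alpha_1\ge0$ and $\pm\alpha_2\ge0$, a faithful subgroup containing all its $U_\alpha$.

*Two wires.* Put $U_{2\varepsilon_i}=\langle S_i\rangle$ and $U_{\varepsilon_1+\varepsilon_2}=\langle t\rangle$. Define the other $U_\alpha$ by letting conjugation by $H_i$ reverse the sign of $\varepsilon_i$. This is consistent by (C10) and (C11).

The subgroup $P=\langle t,S_1,S_2,H_2\rangle$ contains every $U_\alpha$ with $\alpha_1\ge0$. The map (4) now kills $\Gamma(d)$, and hence $d\mathbb Z^2$. So $|P|\le d^3|\mathrm{SL}_2(\mathbb Z_d)|$. The image of $P$ is the stabilizer of $z_1$, which has exactly this order, so $P$ is faithful. Conjugating by $H_1$ and exchanging the wires handles the other half-spaces.

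*Three wires.* We have faithful copies of $\mathrm{Sp}_4(\mathbb Z_d)$ on wires 12 and on wires 23. Conjugating the latter by $\mathrm{SWAP}_{12}$ gives a copy on wires 13, which commutes with the gates on wire 2. These copies define the $U_\alpha$, and $H_1$ and $\mathrm{SWAP}_{12}$ permute the $U_\alpha$ as they permute the roots. So we need only treat $\alpha_1\ge0$.

Write $p=\mathrm{CZ}_{12}$, $c=\mathrm{CX}_{12}$, $t=\mathrm{CZ}_{23}$ and $r=\mathrm{CZ}_{13}$. Rule (C15) says that $c^{-1}tc=tr$. The right side commutes with $S_2$, so $t$ commutes with $cS_2c^{-1}=S_1S_2p^{-1}$. Hence $[p,t]=1$, and conjugating by $\mathrm{SWAP}_{12}$ gives $[p,r]=1$. Conjugating (C15) by $H_3^2$ gives $(tr)^{-1}=t^{-1}r^{-1}$. Hence $[t,r]=1$, and $tct^{-1}=cr$.

Consider the groups
$$V_0=\langle S_1,p,c\rangle,\qquad V_1=\langle S_1,r,H_3^{-1}rH_3\rangle.$$
By the two-wire case, each has order $d^3$ and is normalized by the single-qudit gates on wires 2 and 3. Conjugating $[p,r]=1$ by powers of $H_2$ and $H_3$ shows that they commute. So $V=V_0V_1$ has order at most $d^5$.

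We have $tV_0t^{-1}=\langle S_1,p,cr\rangle$. Conjugating this by powers of $H_3$ verifies the hypothesis of Lemma 3.4 on wires 23. Thus the copy of $\mathrm{Sp}_4(\mathbb Z_d)$ on these wires normalizes $V$. Together they generate a group of order at most $d^5|\mathrm{Sp}_4(\mathbb Z_d)|$. This is the order of its image, the stabilizer of $z_1$. So the group is faithful, and it contains every $U_\alpha$ with $\alpha_1\ge0$.

*More wires.* All identities on three adjacent wires now hold. Hence the SWAP gates generate a copy of $\mathrm{Sym}_n$ and move gates between wires in the usual way. For a set $I$ of $k\le3$ wires, conjugate the copy of $\bar Q_k$ on the first $k$ wires by a permutation carrying them to $I$. The result does not depend on the permutation, because that copy contains $\mathrm{Sym}_k$ and commutes with $\mathrm{Sym}_{n-k}$.

These faithful subgroups respect inclusions of the sets $I$, and they define the $U_\alpha$. A pair of roots either involves at most three wires or is supported on two disjoint pairs of wires. In the first case its relation lies in a faithful subgroup. In the second case the relation is a commutation, which holds because we can conjugate the two pairs to 12 and 34. ∎

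**Theorem 3.7.** *For every $d\ge2$, the 15 rules in Figure 1 are complete for qudit Clifford circuits.*

*Proof.* Lemma 3.5 and Proposition 3.6 give $Q_n=G_n$. Rules (C1)–(C3), (C8) and (C10) make every gate invertible. Apply Lemma 2.3. ∎

## 4 Reducing the Relations

**Overview.** Fix a Clifford groupoid. We keep (C15) and the rule for the order of $\zeta$. By Theorem 3.7, we may replace the single-qudit rules by any presentation of $G_1$, and the two-qudit rules by any relations that imply (C10)–(C14).

### 4.1 Single-Qudit Relations

Let $F$ be the free group on $\delta,\sigma$, and put $\sigma_i=\delta^{i-1}\sigma\delta^{1-i}$. Artin's presentation [2] of the four-strand braid group is
$$B_4=F/\langle\!\langle r_1,\epsilon\rangle\!\rangle,\qquad r_1=\delta^4(\delta\sigma)^{-3},\qquad\epsilon=[\sigma_1,\sigma_3].$$
Here $\sigma_1,\sigma_2,\sigma_3$ are the standard generators and $\delta=\sigma_1\sigma_2\sigma_3$. The relator $r_1$ alone makes $\delta^4$ central.

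**Lemma 4.1.** *Put $h=\sigma_1\sigma_2\sigma_1$ and $y=\sigma_3\sigma_1^{-1}$. In $B_4$,*
$$\delta^4=(yh^2)^2=(y\sigma_1h)^3.\tag{5}$$
*Moreover, $B_4/\langle\!\langle\delta^4,h^4\rangle\!\rangle\cong\mathcal A$, with $\sigma\mapsto S$ and $\delta\mapsto HZ$.*

*Proof.* The standard formulas for full twists are $h^2=\sigma_1^2\cdot\sigma_2\sigma_1^2\sigma_2$ and $\delta^4=h^2\cdot\sigma_3\sigma_2\sigma_1^2\sigma_2\sigma_3$. They give $\delta^4=(h^2y)^2$. Also, $y\sigma_1h=\sigma_3h$ is conjugate to $h\sigma_3=\delta\sigma$. Since $\delta^4$ is central, (5) follows.

By (5) and Lemma 3.1, $\mathcal A$ maps onto the stated quotient. In the other direction, $S$, $T$ and $SZ=X^{-1}SX$ satisfy the braid relations in $\mathcal A$, because $X$ commutes with $T$. This defines a map $B_4\to\mathcal A$. It kills $h^4$ and, by (5), $\delta^4$, and it induces the inverse map. ∎

**Proposition 4.2.** *The group $G_1$ has a monoid presentation with two generators and three relations if $4\nmid d$, and with two generators and five relations if $4\mid d$. For odd $d$, the generators can be $H$ and $\mathrm{diag}(\omega^{\pm x(x-1)/2})$, with either sign.*

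*Proof.* We first find a surjection $F\to G_1$ with kernel $R$, and relators $r_1,\dots,r_k$, such that
$$R=\langle\!\langle r_1,\dots,r_k,\delta^4\rangle\!\rangle\quad\text{and}\quad M=R/[R,F]\langle r_1,\dots,r_{k-1}\rangle\text{ is finite cyclic.}$$

Suppose that $4\nmid d$. Take the list $r_1,\rho,\epsilon$, where $\rho$ is the word of Lemma 2.4(4) written in $\sigma_1,\sigma_2$. By Lemma 4.1 and (2), these relators and $\delta^4$ present $G_1$. The exponent vectors of $r_1$ and $\rho$ are $(1,-3)$ and $(0,\pm\gcd(12,d))$. Since $|G_1^{\rm ab}|=\gcd(12,d)$, they form a basis of the image of $R$ in $F^{\rm ab}$. By (3), $M\cong H_2(G_1)$.

Apply the Lyndon–Hochschild–Serre spectral sequence to (2). The term $H_2(\mathrm{SL}_2(\mathbb Z_d))$ vanishes by (F1). The term $H_1(\mathrm{SL}_2(\mathbb Z_d),\mathbb Z_d^2)$ also vanishes, because on each primary part of the module a normal subgroup of coprime order acts with no nonzero fixed vector. Indeed, we can use $\{\pm I\}$ for the odd parts, and the subgroup of order 3 in $\mathrm{SL}_2(\mathbb Z_2)$ for the even part. So $M$ is a quotient of $\Lambda^2\mathbb Z_d^2=\mathbb Z_d$.

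Suppose that $4\mid d$. Take the list $r_1,\epsilon,h^4,\tilde\rho_1,\tilde\rho_2$, where $\tilde\rho_i$ represents a lift to $N$ of the element $\rho_i$ in Lemma 2.4(3). By Lemmas 4.1 and 3.2, these relators and $\delta^4$ present $G_1$. Lemma 3.2 also gives $N=\langle\tilde\rho_1\rangle[N,\mathcal A]$, so $M$ is generated by $\delta^4$. It is finite by (3), since $r_1$ and $h^4$ have independent exponent vectors.

In both cases, $r_k$ and $\delta^4$ generate the finite cyclic group $M$. By the Chinese remainder theorem, $r_k\delta^{4a}$ generates $M$ for arbitrarily large $a$. Impose the relators $r_1,\dots,r_{k-1},r_k\delta^{4a}$. The image of $R$ is then generated by the central element $\delta^4$. It is therefore a quotient of $M/\langle r_k\delta^{4a}\rangle=1$. So these $k$ relators present $G_1$.

It remains to remove inverses. Modulo $r_1$, we have $\delta^{-1}=\delta^3\cdot\delta^{-4}$ and $\sigma^{-1}=\delta\sigma\delta\sigma\delta\cdot\delta^{-4}$. So, for large $a$, we may replace $r_k\delta^{4a}$ by a positive word $w$ that contains $\sigma$ and begins and ends with $\delta$. The monoid relation $w=1$ makes $\delta$ invertible. Cancelling the outer powers of $\delta$ then makes $\sigma$ invertible. The same argument works for the generators $\delta,\sigma^{-1}$, after inverting the formula for $\sigma^{-1}$.

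Finally, for odd $d$, conjugation by the Pauli with vector $(\frac12,\frac12)\in\mathbb Z_d^2$ carries $HZ$ to $H$ and $S$ to $SZ^{-1/2}=\mathrm{diag}(\omega^{x(x-1)/2})$. ∎

### 4.2 Two-Qudit Relations

We may now use every identity in $L=G_1\times G_1$. Write $t=\mathrm{CZ}$, $J_i=H_i^2$ and $J=J_1J_2$. The involution $J$ commutes with the $S_i$ and $H_i$, and inverts every Pauli.

**Proposition 4.3.** *Four two-qudit rules suffice for every $d$, and three suffice if $4\nmid d$.*

*Proof.* Put $\theta=[t,J]$. We take (C12), (C14) and
$$(tJS_2H_2)^3=JS_1^{-1},\tag{R1}$$
$$\theta T_2\theta^{-1}=T_2(tJ_1)^2.\tag{R2}$$
These hold in $G_2$, where $J$ commutes with $t$. Rule (C12) makes $t$ invertible.

By (C12), $S_2$ commutes with $t$, and hence with $\theta$ and $(tJ_1)^2$. So $T'=\theta T_2\theta^{-1}$ braids with $S_2$, and (R2) gives $T'S_2T'^{-1}=T_2S_2T_2^{-1}$. By the braid relations, this says $S_2^{-1}T'S_2=S_2^{-1}T_2S_2$. Therefore $T'=T_2$. It follows that (C10) holds and that $\theta$ commutes with $H_2$.

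Since $J$ inverts $\theta$ and $J_2$ commutes with it, $J_1$ inverts $\theta$. On the other hand, (C10) gives $J_1\theta J_1=t^{-1}\theta^{-1}t$. So $t$ commutes with $\theta$, and $w=tJS_2H_2$ inverts $\theta$. Conjugating (R1) by $J$ now gives
$$w^3=(\theta^{-1}w)^3=\theta^{-1}w^3.$$
Hence $\theta=1$, and (C11) and (C13) follow. We have not used (C14).

Now let $4\nmid d$. Put $P=X_1^2$ and $P'=X_1^2Z_2^2$, both of odd order $m$. Let $r=T_2^{-1}\theta T_2\theta^{-1}(tJ_1)^{-2}$. We replace (R2) and (C14) by the single relation
$$tPt^{-1}=P'r.\tag{R3}$$
By (R1), $JS_1^{-1}$ commutes with $t$. Its $m$-th power $JS_1^{-m}$ commutes with $t$ and $r$, and inverts $P$ and $P'$. Hence $tP^{-1}t^{-1}=P'^{-1}r$. Together with (R3), this gives $tP^2t^{-1}=P'^2$. As $m$ is odd, $tPt^{-1}=P'$ and $r=1$. So (C10)–(C13) hold, and for odd $d$ so does (C14).

For $d=2m$, it remains to treat $X_1^m=T_1^d$. Use the map (4) with the wires exchanged. Its kernel contains $S^{2d}$ and any $g\in\mathrm{SL}_2(\mathbb Z)$ with $g\equiv(1+d)I\pmod{2d}$, because both are trivial in $G_1$ by (1). Such a $g$ exists since $(1+d)^2\equiv1\pmod{2d}$. Taking commutators with translations shows that the kernel contains $2d\mathbb Z^2$, and then $d\mathbb Z^2$. Hence $[t,T_1^d]\in\langle S_2\rangle$. Thus $tX_1t^{-1}\in L$, and (C14) follows because $L$ embeds in $G_2$. ∎

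**Proposition 4.4.** *If $\gcd(d,6)=1$, two two-qudit rules suffice.*

*Proof.* Let $\Sigma=\langle S_1,H_1,S_2,H_2\rangle\cong\mathrm{SL}_2(\mathbb Z_d)^2$. Let $j=H_1^{-1}H_2$, so that $j^2=J$. Let $\ell\in\Sigma$ act by
$$x_1\mapsto-z_1,\qquad z_1\mapsto x_1,\qquad x_2\mapsto z_2/2,\qquad z_2\mapsto-2x_2.$$
Then $\ell\langle T_i\rangle\ell^{-1}=\langle S_i\rangle$. Define the words
$$\tau=tJ_1,\qquad s=\tau j\,(X_1Z_2\,t\,X_1^{-1})\,J_1.$$
The two relations are
$$(sT_1)^2=JT_1T_2,\tag{R4}$$
$$\tau=\ell sJ_2s^{-1}\ell^{-1}.\tag{R5}$$
Relation (R4) is positive in $t$, so it makes $t$ invertible.

*Soundness.* In $G_2$ we have $s=\tau j\tau$ and $s^2=J$. The element $s$ sends $x_1\mapsto x_2$, $x_2\mapsto-x_1$ and $z_2\mapsto-x_2-z_1$. So $sT_1s^{-1}=T_2$, which gives (R4). Both sides of (R5) are the symplectic involution whose $(-1)$-eigenspace is $\langle z_1,2x_1+z_2\rangle$.

*Deriving (C14).* We now work in the group presented over $L$ by (R4) and (R5). By (R4), $(sT_1)^{2d}=J$, so $J$ commutes with $s$. By (R5), $\tau^2=1$ and $J$ commutes with $\tau$. Hence $J$ commutes with both $t$ and $X_1Z_2tX_1^{-1}$. This gives $tX_1^2t^{-1}=(X_1Z_2)^2$, and (C14) follows since $d$ is odd.

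*Braid relations.* It follows that $s=\tau j\tau$ and $s^2=J$. By (R4), conjugation by $s$ exchanges $T_1$ and $T_2$. So $sJ_2s^{-1}$ commutes with both, and by (R5), $\tau$ commutes with $S_1$ and $S_2$. Put
$$c_0=\tau T_1\tau=j^{-1}(\tau T_2\tau)j.$$
By the first expression, $c_0$ braids with $S_1$ and commutes with $S_2$. By the second, it braids with $T_2$ and commutes with $T_1$. So $c=H_1c_0H_1^{-1}$ commutes with $S_1,S_2$ and braids with $T_1,T_2$. These are the relations of the classical map $B_6\to\mathrm{Sp}_4(\mathbb Z)$; see [11].

Let $E=\langle\Sigma,c\rangle$ and $t'=cS_1^{-1}S_2^{-1}$. In $G_2$, the element $c$ is the transvection along $z_1+z_2$, so $t'$ maps to CZ. Applying (5) to $(\sigma_1,\sigma_2,\sigma_3)=(S_2,T_2,c)$ shows that
$$\eta:=(t'J_2)^2=S_1(t'S_2H_2)^3,$$
and that $\eta$ commutes with $S_1,S_2,T_2,c$. Likewise, $(t'J_1)^2=S_2(t'S_1H_1)^3$ commutes with $T_1$. This element also equals $\eta$, because $J$ commutes with $t'$. So $\eta$ is central in $E$, and $t'$ satisfies (C10)–(C13) modulo $\eta$. By Proposition 3.6, $E/\langle\eta\rangle=\mathrm{Sp}_4(\mathbb Z_d)$.

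*The element $\eta$ is trivial.* Since $t'^d=1$ and $J_2t'J_2=\eta t'^{-1}$, we have $\eta^d=1$. Put $x=H_2^{-1}t'H_2$ and $w=(S_2H_2)t'(S_2H_2)^{-1}$. Then $t'wx=\eta S_1^{-1}$. Conjugating by $J_2$ gives $xwt'=\eta^2S_1$. Eliminating $w$, we get
$$[x,t'^{-1}]=\eta S_1^2,$$
and this commutator commutes with $x$ and $t'$.

Conjugate by the element of $\Sigma$ on wire 1 with $z_1\mapsto2z_1$ and $x_1\mapsto x_1/2$. It sends $S_1$ to $S_1^4$, and it sends $x,t'$ to $x^2,t'^2$ up to powers of $\eta$. Hence $(\eta S_1^2)^4=\eta S_1^8$, so $\eta^3=1$. Since $3\nmid d$, we have $\eta=1$, and $E$ embeds in $G_2$.

*Conclusion.* The group $E$ is generated by $S_1,S_2,T_1,T_2,c_0$. The involution $\tau$ conjugates these to $S_1,S_2,c_0,jc_0j^{-1},T_1$, so it normalizes $E$. Hence $s=\tau j\tau\in E$, and (R5) gives $t\in E$. Therefore $t=t'$, and (C10)–(C13) hold. ∎

## 5 The Minimum Number of Relations

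**Overview.** Fix any gate set and any complete rule set. Let $g_n$ and $\nu_n$ be the numbers of gates and rules on exactly $n$ wires, and let $F_g$ denote the free group of rank $g$. By Lemma 2.3, the kernels of
$$F_{g_1}\to G_1\qquad\text{and}\qquad L*F_{g_2}\to G_2$$
have $\nu_1$ and $\nu_2$ normal generators, respectively. Here $g_1\ge2$ since $G_1$ is not cyclic, and $g_2\ge1$ since $L\ne G_2$.

We use the following observation. Suppose that $K$ has $\nu$ normal generators in $A$, and that a homomorphism $\varphi$ sends $K$ into the centre of $\varphi(A)$. Then $\varphi(K)$ is abelian, and it and all its subgroups can be generated by $\nu$ elements.

**Technical details.** When $4\mid d$, there is a homomorphism
$$G_n\to\mathbb Z_2^{2n}\rtimes\mathrm{Sp}_{2n}(\mathbb Z_2)\tag{6}$$
sending $Z_i$ to the translation $z_i$, and $H,S,\mathrm{CZ}$ to their matrices. This follows from Theorem 3.7, since all the rules hold in the target. In particular, (C4) holds because $e$ is even.

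**Proposition 5.1.** *We have $\nu_1\ge3$, and $\nu_1\ge5$ if $4\mid d$.*

*Proof.* Let $A=F_{g_1}$ and $K=\ker(A\to G_1)$. Let $\psi$ map $A$ to a finite group, with $\psi(K)$ central. Pair $\psi$ with abelianization. The image of $K$ is then isomorphic to $\mathbb Z^{g_1}\times M$, where $M=\psi(K\cap[A,A])$.

First take the evaluation map $\psi_1:A\to\mathcal C_1$. Then $M$ contains $[Z,X]=\omega$, and it equals $\langle\omega\rangle$ because commutators have determinant 1. So $\nu_1\ge g_1+1\ge3$.

For $4\mid d$, we use two more maps. Let $\psi_2$ lift the map $A\to\mathrm{Sym}_4$ given by (6) to the binary octahedral group. The images of $S$ and $Z$ in $\mathrm{Sym}_4\subset SO(3)$ are distinct commuting half-turns, so their lifts anticommute. Let $\psi_3$ lift $A\to\mathrm{SL}_2(\mathbb Z_d)$ to a Schur cover, whose kernel is $\{\pm1\}$ by (F1).

For $\psi=(\psi_1,\psi_2,\psi_3)$, we have $M\subseteq\langle\omega\rangle\times\{\pm1\}^2$. Commutators of words representing $Z,X$ and $S,Z$ give the elements $(\omega,\pm1,1)$ and $(1,-1,1)$.

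Now choose $w\in[A,A]$ with $\psi_3(w)=-1$. Its image in $G_1$ is a Pauli. Every Pauli is a product of commutators of Paulis with Cliffords, and $\psi_3$ kills such commutators. So we may correct $w$ to lie in $K$. Thus $M=\langle\omega\rangle\times\{\pm1\}^2$, and $\nu_1\ge g_1+3\ge5$. ∎

**Proposition 5.2.** *We have $\nu_2\ge2$. Moreover, $\nu_2\ge3$ if $\gcd(d,6)>1$, and $\nu_2\ge4$ if $4\mid d$.*

*Proof.* Let $A=L*F_{g_2}$ and $K=\ker(A\to G_2)$. Then $A^{\rm ab}=\mathbb Z^{g_2}\times\mathbb Z_k^2$, where $k=\gcd(12,d)$. In $G_2^{\rm ab}$ the Paulis vanish, and Figure 1 gives $H_i=S_i^3$, $S_i=t^{-3}$ and $t^2=1$. So the image $\bar K$ of $K$ in $A^{\rm ab}$ has index at most 2. In particular, $\nu_2\ge g_2$.

Suppose that $\nu_2=1$. Then $g_2=1$, and the one relator has nonzero exponent sum in the two-qudit gate. By (F4), every finite-dimensional unitary representation of $L$ extends to $G_2$. This fails for a representation that is faithful on the first factor and trivial on the second, because the factors are conjugate in $G_2$. So $\nu_2\ge2$.

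If $3\mid d$, then $\bar K$ contains a copy of $\mathbb Z^{g_2}\times\mathbb Z_3^2$, so $\nu_2\ge3$.

Let $d$ be even. Then $\bar K$ contains a copy of $\mathbb Z^{g_2}\times\mathbb Z_2$, and of $\mathbb Z^{g_2}\times\mathbb Z_2^2$ if $4\mid d$. We shall find $\psi$ such that $\psi(K)$ is central of order 2 and $\psi(K\cap[A,A])\ne1$. Pairing $\psi$ with abelianization then maps $K$ onto $\bar K\times\mathbb Z_2$, which gives both remaining bounds.

To define $\psi$, we give a central double cover of a quotient of $G_2$ to which $L$ lifts, and we lift the free generators arbitrarily. We test $\psi$ on
$$w=[S_1,X_1]\,[\mathrm{CZ},X_2]^{-1}\in K\cap[A,A],$$
where each gate is represented by a word of $A$.

If $d\equiv2\pmod4$, project $G_2$ onto its qubit factor in $PU(4)$, and use the cover $SU(4)/\{\pm1\}$. The group $L$ lifts by $(U,V)\mapsto\pm U\otimes V$ with $U,V\in SU(2)$. This is a version of the determinant invariant in [16]. Forming $w$ from the gates of the qubit factor gives $\psi(w)=\pm i\ne1$.

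If $4\mid d$, use (6). Identify $\mathbb Z_2^4$ with the even subsets of $\{1,\dots,6\}$ modulo complementation, and $\mathrm{Sp}_4(\mathbb Z_2)$ with $\mathrm{Sym}_6$, taking
$$z_1=\{1,2\},\quad x_1=\{2,3\},\quad z_2=\{4,5\},\quad x_2=\{5,6\}.$$
The cover is the group of all even subsets, extended by $\mathrm{Sym}_6$. The group $L$ lifts, using the even subsets and the permutations of $\{1,2,3\}$ and of $\{4,5,6\}$. Here $S_1=(12)$ and $\mathrm{CZ}=(12)(45)(36)$. The two commutators in $w$ are therefore $\{1,2\}$ and $\{3,4,5,6\}$, so $\psi(w)\neq1$. ∎

**Theorem 5.3.** *Consider any Clifford groupoid of dimension $d\ge2$. For every gate set, a complete rule set has at least as many rules on 0, 1, 2 and 3 wires as listed in Table 1. These bounds are attained simultaneously on a gate set consisting of $\zeta$, two single-qudit gates and CZ. Hence the minimum number of rules is*
$$\begin{cases}7&\text{if }\gcd(d,6)=1,\\ 11&\text{if }4\mid d,\\ 8&\text{otherwise.}\end{cases}$$
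*For odd $d$, the single-qudit gates can be $H$ and $\mathrm{diag}(\omega^{\pm x(x-1)/2})$, with either sign. All gates are specified up to phase, so this includes the gate sets of [8] and [15].*

*Proof.* For the upper bounds, take the rule for the order of $\zeta$, the rules from Propositions 4.2–4.4, and (C15). They make every gate invertible, and they imply Figure 1 modulo scalars. By Theorem 3.7 and Lemma 2.3, they are complete.

For the lower bounds, $\nu_0\ge1$ because $\mathcal C_0$ is finite and nontrivial. Propositions 5.1 and 5.2 bound $\nu_1$ and $\nu_2$. Finally, suppose that $\nu_3=0$. Sending all three-wire gates to 1 then maps $Q_3=G_3$ onto
$$(G_2\times G_1)*_{G_1\times G_1\times G_1}(G_1\times G_2).$$
This amalgam is infinite, since the common subgroup is proper in both factors. That contradicts the finiteness of $G_3$. ∎

## 6 Conclusion

One list of 15 rules is complete for Clifford circuits in every dimension, and only one of its rules involves three wires. The least possible number of rules is 7, 8 or 11, depending only on $\gcd(d,12)$. For qubits, this recovers Makary's value and shows that no other gate set improves on it.

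The smallest rule sets are less readable than Figure 1. Some exponents in Proposition 4.2 are specified by a finite computation rather than by a formula, and we have not tried to minimize the lengths of the rules. It would be interesting to know how short a minimum rule set can be. For $d>2$, the minimum also remains open under the convention of [9], in which wire permutations and their laws are free.

## References

1. D. M. Appleby. SIC-POVMs and the extended Clifford group. *J. Math. Phys.* 46 (2005), 052107.
2. E. Artin. Theorie der Zöpfe. *Abh. Math. Sem. Univ. Hamburg* 4 (1925).
3. H. Bass, J. Milnor, J.-P. Serre. Solution of the congruence subgroup problem for $\mathrm{SL}_n$ ($n\ge3$) and $\mathrm{Sp}_{2n}$ ($n\ge2$). *Publ. Math. IHÉS* 33 (1967).
4. N. de Beaudrap. A linearized stabilizer formalism for systems of finite dimension. *Quantum Inf. Comput.* 13 (2013).
5. H. Behr. Explizite Präsentation von Chevalleygruppen über $\mathbb Z$. *Math. Z.* 141 (1975).
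6. H. Behr, J. Mennicke. A presentation of the groups $\mathrm{PSL}(2,p)$. *Canad. J. Math.* 20 (1968).
7. F. R. Beyl. The Schur multiplicator of $\mathrm{SL}(2,\mathbb Z/m\mathbb Z)$ and the congruence subgroup property. *Math. Z.* 191 (1986).
8. X. Bian, S. M. Li, N. J. Ross, J. van de Wetering, Y. Zhao. A complete and natural rule set for multi-qudit Clifford circuits in all odd prime dimensions. arXiv:2609.40106.
9. C. Blake. Simpler presentations for many fragments of quantum circuits. FSCD 2026. arXiv:2602.09874.
10. C. M. Campbell, E. F. Robertson. A deficiency zero presentation for $\mathrm{SL}(2,p)$. *Bull. London Math. Soc.* 12 (1980).
11. F. Digne, C. Kassel. Braid groups and symplectic Steinberg groups. arXiv:2201.07153.
12. M. Gerstenhaber, O. S. Rothaus. The solution of sets of equations in groups. *Proc. Natl. Acad. Sci. USA* 48 (1962).
13. T. Hsu. Identifying congruence subgroups of the modular group. *Proc. Amer. Math. Soc.* 124 (1996).
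14. M. Korbelář, J. Tolar. Clifford group is not a semidirect product in dimensions $N$ divisible by four. arXiv:2305.13178.
15. S. M. Li, M. Mosca, N. J. Ross, J. van de Wetering, Y. Zhao. A complete and natural rule set for multi-qutrit Clifford circuits. QPL 2025.
16. J. Makary. Minimum presentations of real and complex Clifford operators. arXiv:2612.04550.
17. H. Matsumoto. Sur les sous-groupes arithmétiques des groupes semi-simples déployés. *Ann. Sci. École Norm. Sup.* 2 (1969).
18. J. Mennicke. On Ihara's modular group. *Invent. Math.* 4 (1967).
19. P. Selinger. Generators and relations for $n$-qubit Clifford operators. *Log. Methods Comput. Sci.* 11(2:10) (2015).
20. J.-P. Serre. Le problème des groupes de congruence pour $\mathrm{SL}_2$. *Ann. of Math.* 92 (1970).
21. J.-P. Serre. *Trees*. Springer, 1980.

## A Complementary Proofs

### A.1 Soundness of Figure 1

We have $H^2|x\rangle=|-x\rangle$ and $\xi^d=(-1)^{d+1}$. Rules (C1), (C2), (C4), (C7), (C8), (C10), (C11) and (C14) follow by evaluation on basis states.

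Completing the square gives $\langle y|HSH|x\rangle=\gamma d^{-1/2}\xi^{-(x+y)^2}$. So $(SH)^3=\gamma$, which is equivalent to (C3). Consequently,
$$(Z^aSH)^3=\gamma\,Z^a\,SX^{-a}S^{-1}\,X^a=\gamma\,\xi^{-a^2}.$$
Taking $a=1$ gives (C9). Taking $a$ to be the value of the other wire gives (C12) and (C13).

The $(y,x)$ entry of $H_1H_2\,\mathrm{CZ}\,H_1H_2$ is $d^{-1}\omega^{-(x_1+y_1)(x_2+y_2)}$. It follows that SWAP exchanges the wires, with no phase. Also, $\mathrm{CX}|x,y\rangle=|x,x+y\rangle$. So both sides of (C15) send $|x,y,z\rangle$ to $\omega^{(x+y)z}|x,x+y,z\rangle$.

In each of (C5) and (C6), the matrices of the two sides agree modulo $2d$, so the sides differ by a phase $\lambda$. In (C5), $\lambda$ is the commutator of two elements of coprime orders, so $\lambda=1$. In (C6), $S^u$ is conjugate to $\lambda T^v$. The traces $\sum_x\xi^{ux^2}$ and $\sum_x\xi^{vx^2}$ are equal, by the substitution $x\mapsto ux$. They are nonzero, being Galois conjugates of $\gamma\sqrt d$. So again $\lambda=1$. ∎

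### A.2 Proof of Lemma 2.4

We begin with two observations.

**(A)** *Let $p\in\{2,3\}$ and $pp'\equiv1\pmod k$. Suppose that a group is generated by $S,T$ with $S^k=1$, and that each of the pairs $(a,b)=(S,T)$ and $(S^p,T^{p'})$ satisfies $aba=bab$ and $(ab)^3=1$. Then it is a quotient of $\mathrm{SL}_2(\mathbb Z_k)/\{\pm I\}$.*

Indeed, the two pairs define homomorphisms from the two factors of the amalgam in (F2). These agree on $-I,S^p,T$, and they kill $-I$ and $S^k$.

**(B)** *Let $Q$ be a quotient of $B_3$ in which $[S^m,T^k]=1$, where $\gcd(m,k)=1$. Let $M$ be a normal subgroup with $M=[M,Q]$. If $M$ is central modulo $\langle\!\langle S^m\rangle\!\rangle$ and central modulo $\langle\!\langle S^k\rangle\!\rangle$, then $M=1$.*

Indeed, conjugation by $H$ gives $[T^m,S^k]=1$. So $\langle S^m,T^m\rangle$ and $\langle S^k,T^k\rangle$ commute and generate $Q$. They are therefore the two normal closures, and their intersection is central. It contains $[M,Q]=M$, so $M=[M,Q]=1$.

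*Part (1).* Apply (3) to $\Gamma(d)$. The element $S^d$ generates the kernel of $\mathbb Z_{12}\to\mathbb Z_{\gcd(12,d)}$. By (F1), this suffices when $4\nmid d$.

When $4\mid d$, that kernel has odd order, so the 2-part of $\Gamma(d)/[\Gamma(d),\mathrm{SL}_2(\mathbb Z)]$ has order at most 2. Consider the homomorphism
$$I+dA\mapsto A_{11}+A_{12}+A_{21}\pmod2 .$$
Here $A$ is traceless modulo 2. The three nonzero nilpotent matrices form a basis of the traceless matrices over $\mathbb Z_2$. They are permuted by conjugation, and each has value 1. So the homomorphism is invariant under conjugation. It is nonzero on $S^d$, so $S^d$ generates the 2-part too.

*Part (2).* Let $Q$ be the quotient of $\mathrm{SL}_2(\mathbb Z)$ by the three elements, and let $M$ be the image of $\Gamma(d)$. By part (1), $M=[M,Q]$.

Modulo $S^m$, the relator $\beta$ says that $S^2$ and $T^v$ braid. Both this pair and the pair $S,T$ generate the group, so $(S^2T^v)^3$ and $(ST)^3$ are central. By (A), $M$ vanishes modulo these two elements. So $M$ is central modulo $S^m$. The same argument with $p=3$ shows that $M$ is central modulo $S^q$. By (B), $M=1$.

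*Part (3).* By part (1), there is an integer $b$ such that $\rho_1=\beta S^{bd}$ is congruent to $S^d$ modulo $[\Gamma(d),\mathrm{SL}_2(\mathbb Z)]$. Put $\rho_2=[S^m,T^q]$. Modulo $\rho_2$, the element $S^d$ commutes with $T^q$ and $T^m$, so it is central. By part (2), it generates the image of $\Gamma(d)$ modulo $\rho_1,\rho_2$. This image is central, so it is generated by $\rho_1$ and is trivial.

*Part (4).* Let
$$\rho=(S^kT^2)^3(ST)^{3i}S^{-m},$$
where $i$ is odd, $2k\equiv1\pmod m$ and $k\equiv d+1\pmod2$. Modulo $m$, both $(S^kT^2)^3$ and $(ST)^{3i}$ equal $-I$. Modulo 2, $\rho$ equals $S^{3k-m}$. So $\rho$ lies in the kernel $K$ of $B_3\to\mathrm{SL}_2(\mathbb Z_d)$.

The exponent sum of $\rho$ is $3k+6+6i-m$. Its greatest common divisor with 6 is $\gcd(6,d)=\gcd(12,d)$. Changing $k$ by multiples of $2m$ and $i$ by multiples of 2 changes it by any multiple of 6. We may therefore make it $\pm\gcd(12,d)$. By (3) and (F1), $\rho$ then generates $K/[K,B_3]$. So the image $M$ of $K$ in $Q=B_3/\langle\!\langle\rho\rangle\!\rangle$ satisfies $M=[M,Q]$.

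In $Q$, the element $S^m$ is a power of $S^kT^2$ times a central element, so it commutes with $T^2$. Modulo $S^2$, the group $Q$ is $\mathrm{SL}_2(\mathbb Z_2)$ for even $d$ and trivial for odd $d$. In either case $M$ vanishes there.

Modulo $S^m$ and the central element $(ST)^3$, put $a=S^k$ and $b=T^2$. Then $(ab)^3=1$ and $(a^2b)^2=(ST^2)^2=(ST)^3=1$. Equating these two words and cancelling gives $bab=aba$. By (A), with $S$ and $T$ exchanged, $M$ vanishes in this quotient. So $M$ is central modulo $S^m$, and (B) gives $M=1$. ∎
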